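\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On crystalline order in the many-body\\ Schr\"odinger--Poisson model}
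\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider ions and electrons on a three-dimensional torus, governed by the many-body
Schr\"odinger equation with the exact Coulomb interaction. The electrons are point fermions.
The ions are extended charges with an arbitrarily weak short-range repulsion.
For an explicit class of smooth integrable ion densities, small charge and large ion mass,
we prove that the ground states and the low-temperature Gibbs states have crystalline
long-range order in the thermodynamic limit. The order persists for all times after any
perturbation whose free energy is $o(\text{volume})$.

Our densities are small perturbations of those satisfying the Jellium and Wiener conditions
of Komech and Kopylova. They have an oscillating tail of order $|x|^{-3-s}$, $0<s<1/3$,
which is essential for the proof.

The main tool is a {\it periodization inequality} for quantum Coulomb systems, obtained by
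cutting a state into cubes, screening each cube and repeating it. A sum of these
inequalities over all sizes of the cube excludes the loss of order at large distances.
\end{abstract}

\section{Introduction}

The energy of quantum Coulomb matter is extensive \cite{DL}, and its free energy has a
thermodynamic limit \cite{LL,HLS}. It is a long-standing problem to show that such matter
forms crystals, see \cite{Simon,BL}. In the theory of infinite quantum crystals the nuclei
are usually clamped to a lattice from the start \cite{Fef,CLL}.

Komech and Kopylova \cite{KK} allowed extended ions to move. They found conditions on the
ion density under which the cubic crystal is linearly stable, the electrons being described
by one wave function in the mean electrostatic field. They named second quantized models
among the more realistic targets of this theory.

Here we treat the many-body model, with quantum ions and at positive temperature.
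We do not linearize, and we do not assume that the ions lie near a lattice: the lattice
appears in the conclusion.

\medskip
Let $\T=\R^3/N\Z^3$ with $N\in\N$, and $V=N^3$. The torus contains $V$ ions of mass $M$ at
points $q_j$, and $ZV$ electrons at points $x_k$, where $Z\in\N$. The electrons are fermions
of spin $1/2$. The ions are spinless bosons or spinless fermions, each carrying the even
charge density $e\sigma(x-q_j)$ with $\int\sigma=Z$. Let $G$ be the Green function of
$-\Delta$ on $\T$ with zero mean. The Hamiltonian is
\begin{equation}\label{H}
H=\cK+e^2W,\qquad \cK=-\frac1{2M}\sum_j\Delta_{q_j}-\frac12\sum_k\Delta_{x_k},
\end{equation}
\begin{equation}\label{W}
W=\frac12\sum_{i,j}(\sigma*\sigma*G)(q_i-q_j)-\sum_{j,k}(\sigma*G)(q_j-x_k)
+\sum_{k<l}G(x_k-x_l)+\sum_{i<j}v(q_i-q_j).
\end{equation}
The function $v\ge0$ is smooth, even and supported in $|x|<1/2$, with $v(0)>0$.
It may be as small as we like, and it serves only to keep the ions from piling up.
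The operator $H$ commutes with all translations of $\T$. The volume per ion is our unit,
so small $e$ is the regime of high density.

We write $\hat f(\xi)=\int e^{i\xi x}f(x)\,dx$, $\av x=(1+|x|^2)^{1/2}$ and $\Gamma^*=2\pi\Z^3$.
Let $\sigma_0$ be a real Schwartz function, invariant under the symmetry group of the cube,
with $\hat\sigma_0(0)=Z$. We assume the two conditions of \cite{KK}, the second one in a
strict form:
\begin{align}
&\text{\bf Jellium condition:}&&\hat\sigma_0(\xi)=0,\quad \xi\in\Gamma^*\setminus0,\label{Jel}\\
&\text{\bf Wiener condition:}&&\hat\sigma_0(\xi)>0,\quad \xi\notin\Gamma^*.\label{Wie}
\end{align}
Fix a smooth radial function $0\le\chi\le1$, supported in the unit ball and equal to $1$
for $|\xi|\le1/2$. An example is
$\hat\sigma_0(\xi)=Z\chi(\xi)+e^{-|\xi|^2}\sum_j\sin^2(\xi_j/2)$.

Let $0<s<1/3$, let $p(x)=c_s\av x^{-3-s}$ with $\int p=1$, and put $p_R(x)=R^{-3}p(x/R)$.
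Denote by $\cB$ the set of the six vectors of $\Gamma^*$ of length $2\pi$. Our ion densities are
\begin{equation}\label{sigma}
\hat\sigma(\xi)=\hat\sigma_0(\xi)+b\sum_{g\in\cB}\chi(\xi-g)\,[2-\hat p_R(\xi-g)],
\qquad 0<b\le1,\quad R\ge1 .
\end{equation}
They are real and smooth, and $\|\sigma-\sigma_0\|_{L^1}\le Cb$ uniformly in $R$.
The leading term of $\sigma$ at infinity is $-2bc_sR^s|x|^{-3-s}\sum_j\cos2\pi x_j$.

A state $\omega$ is a density matrix of finite kinetic energy. Its free energy at
temperature $T\ge0$ is $F(\omega)=\Tr H\omega-TS(\omega)$, where
$S(\omega)=-\Tr\omega\log\omega$. Let $F_N=\min F$. A sequence of states $\omega_N$, with
$N\to\infty$ along any subsequence, is called {\it minimizing} if
\begin{equation}\label{min}
F(\omega_N)\le F_N+o(N^3).
\end{equation}
Ground states ($T=0$) and Gibbs states ($T>0$) are examples.

We use two measures of order. Let $\mu=\sum\delta_{q_j}$, $\rho=\sum\delta_{x_k}$ and
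$\Xi=\frac{2\pi}N\Z^3$, and let $\E$ be the expectation over the positions in the state.
The {\it diffraction measure} of the ions is
\begin{equation}\label{s}
\fs_N=V^{-2}\sum_{\xi\in\Xi}\E|\hat\mu(\xi)|^2\,\delta_\xi,\qquad
\hat\mu(\xi)=\sum_je^{i\xi q_j}.
\end{equation}
For the perfect lattice it equals $\sum_{g\in\Gamma^*}\delta_g$. An atom of $\lim\fs_N$
outside the origin is a Bragg peak, the usual sign of broken translation symmetry.

Further, given $\delta>0$, call a point occupied if there is an ion within distance $\delta$
of it. For a cube $x+[0,\ell)^3$ with $\ell\in\N$, consider the fraction of the points of
$a+\Z^3$ in this cube which are occupied, and maximize it over $a\in\R^3$. Denote by
$\Theta_\ell(\omega)$ the expectation of this maximum, averaged over $x\in\T$.

\begin{theorem}\label{main}
Fix $Z,s,\sigma_0,\chi,v$ as above. For every $\delta>0$ there is $b_0>0$ with the following
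property. Let
\[
0<b\le b_0,\qquad 0<e\le b^9,\qquad M\ge e^{-4}.
\]
Then there exist $T_0>0$ and $R_0$ such that for all $R\ge R_0$, all $T\in[0,T_0]$ and every
minimizing sequence:

i) each vague limit point $\fs$ of $\fs_N$ has Bragg peaks,
\[
\fs(\{g\})\ge1-\delta,\qquad g\in\cB;
\]

ii) $\liminf_{N\to\infty}\Theta_\ell(\omega_N)\ge1-\delta$ for every $\ell\in\N$.
\end{theorem}

The bound ii) does not depend on $\ell$. Thus a single translate of $\Z^3$ fits most of the
ions over arbitrarily large distances.

\begin{cor}\label{stab}
For these parameters and every $\ell\in\N$ there are $\varepsilon>0$ and $N_0$ such that
$N\ge N_0$ and $F(\omega)\le F_N+\varepsilon N^3$ imply
\[
\Theta_\ell(e^{-itH}\omega e^{itH})\ge1-2\delta,\qquad t\in\R .
\]
\end{cor}

To our knowledge, this is the first proof of crystalline long-range order for a
translation-invariant quantum Coulomb system of ions and electrons in three dimensions,
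even at $T=0$. The proof has three parts.
\medskip\\
I. Energy estimates give order up to distances comparable to $R$ (Proposition \ref{local}).
By themselves they cannot give a Bragg peak, since large misaligned grains cost little
energy per volume.
\medskip\\
II. A cube of side $L$ can be cut from any minimizing state and repeated periodically. Apart
from an explicit contribution of the tail, this costs $O(L^{-1/3})$ per volume
(Proposition \ref{per}). No spectral gap or decay of correlations is needed for the electrons.
\medskip\\
III. The tail contributes at the larger order $L^{-s}$. Summing over $L$, we bound the
diffuse intensity near the points of $\cB$ by the quantities controlled in I.

\begin{remark}
The theorem concerns the special densities \eqref{sigma}. They change sign, are not radial,
decay slowly, and violate the Jellium condition by the amount $\hat\sigma(g)=b$, $g\in\cB$.
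The length $R_0$ depends on $b$, $e$ and $M$. Our method does not apply to rapidly decaying
densities or to point nuclei, and the crystal problem for them remains open.
\end{remark}

We now describe the related work.
\medskip\\
Orbital stability of crystals with classical ions on a torus of fixed size was proved by
Komech and Kopylova, also for antisymmetric wave functions in the mean field;
see \cite{KKf} and the survey \cite{KKs}.
\medskip\\
Breaking of translation symmetry is known for the one-dimensional jellium, classical
\cite{Kunz} and quantum \cite{BrL,JJ}. Kennedy and Lieb \cite{KL} proved crystalline order
in a lattice model of electrons and nuclei with on-site interaction, where the broken
symmetry is discrete.
\medskip\\
For classical particles at zero temperature, crystallization was proved by Theil \cite{Th}
and by Flatley and Theil \cite{FT}. S\"ut\H o \cite{Su} obtained it from potentials whose
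Fourier transform is nonnegative and vanishes on the dual lattice; the same mechanism
underlies part I. Recent preprints establish the optimality of the triangular lattice for the
classical planar Coulomb energy \cite{OAI}, and of the body-centred cubic lattice among
three-dimensional lattices \cite{MN}.
\medskip\\
The idea that slowly decaying interactions force order is old in the theory of lattice spins
\cite{Dy,Is,FILS}. Gates and Penrose \cite{GP} found nonuniform states for oscillating
potentials in the Kac limit. In our theorem $R$ stays finite.
\medskip\\
Part II adapts the screening and periodization of Sandier and Serfaty \cite{SS} and of
Rougerie and Serfaty \cite{RS}, developed for classical Coulomb gases. It also uses the
localization in Fock space from \cite{HLS,Lew}. Lemma \ref{var} is a simple relative of the
correlation inequalities of Bach \cite{Bach} and of Graf and Solovej \cite{GS}.
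\medskip

Sections 2--4 contain part I. In Sections 5 and 6 we split the energy and prove the
periodization inequality. Section 7 gives the Bragg peaks, and Section 8 the positional
order and its stability. Two calculations with the tail are placed in the Appendices.

\section{A priori bounds}

Averaging a state over translations does not increase $F$, and it changes neither $\fs_N$ nor
$\Theta_\ell$. Hence we take $\omega_N$ translation invariant. The mean densities of ions and
electrons are then $1$ and $Z$. Configurations are extended periodically to $\R^3$.

We always assume $b\le1$, $e\le b^9$, $M\ge e^{-4}$, $R\ge1$ and $T\le T_0$, with $T_0$ fixed
below. Constants $C,c>0$ depend only on $Z,s,\sigma_0,\chi,v$ and on their subscripts.
Constants $C_*$ may depend on everything except $R$, $T$, $N$, the state, and the length $L$
introduced later. Estimates for minimizing sequences are meant for large $N$.

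\subsection{Correlation measures}
Besides \eqref{s} we need the signed measure
\[
\ft_N=V^{-2}\sum_{\xi\in\Xi}\operatorname{Re}\E[\overline{\hat\mu(\xi)}\hat\rho(\xi)]\,\delta_\xi .
\]
Let $\cC_1$ and $\cC_2$ be the symmetrized distributions, per volume, of the differences
ion--ion (including $i=j$) and ion--electron. They are positive measures on $\R^3$,
$\cC_1\ge\delta_0$, and
\begin{equation}\label{Cs}
\int f\,d\cC_1=\int\hat f\,d\fs_N,\qquad \int f\,d\cC_2=\int\hat f\,d\ft_N .
\end{equation}
For a random function $f$ on $\Xi$ and for a kernel $K$ on $\R^3$ put
\[
\|f\|^2=V^{-2}\sum_{\xi\in\Xi\setminus0}\E|f(\xi)|^2,\qquad
\|K\|_*=\int\sup_{|y|\le2}|K(z+y)|\,dz .
\]
For a stationary point configuration $\nu$, let $m(\nu)$ be the second moment of the number
of its points in a unit ball. The Cauchy--Schwarz inequality gives
\begin{equation}\label{amal}
V^{-1}\E\int_{\T}\int_{\R^3}|K(x-y)|\,d\nu(y)\,d\nu(x)\le C\|K\|_*\,m(\nu).
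\end{equation}
Hence $\|\phi\hat\nu\|^2\le C_\phi\, m(\nu)$ if $|\phi|^2$ is dominated by a Schwartz function,
uniformly under translations of $\phi$. Conversely, take $K\ge0$ with $K\ge1$ for $|z|\le2$
and with $\hat K$ supported in the unit ball. This gives
$m(\rho)\le C(1+\|1_{|\xi|\le1}\hat\rho\|^2)$.

Let $\fv=V^{-1}\E\sum_{i<j}v(q_i-q_j)$. Fix $n_0$ so large that any $n>n_0$ ions in a ball of
radius $3$ have $v$-energy at least $cn^2$. Split $\mu=\mu_1+\mu_2$, where $\mu_2$ consists of
the ions with more than $n_0$ ions within distance $2$. Then $\mu_1$ has at most $n_0$ points
in each unit ball, and
\begin{equation}\label{crowd}
m(\mu_2)\le C\fv,\qquad m(\mu)\le C(1+\fv).
\end{equation}

\subsection{Energy and entropy}
Consider a state with a variable number $\mathcal N$ of particles, confined to an open set
$\Omega\subset\T$ by the Dirichlet condition. The Gibbs variational principle and the heat
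kernel bound give
\begin{equation}\label{ent}
S\le\av{\cK+\mathcal N}+\log\Tr e^{-\cK-\mathcal N}\le\av{\cK+\mathcal N}+C_M|\Omega| .
\end{equation}
We set $T_0=e^3/(2+C_M)$.

Let $P$ be the projection onto $ZV$ plane waves with spin of lowest kinetic energy. Let $E_F$
be their total energy, $P^\perp=1-P$, and
$S_F(\xi)=\Tr(Pe^{-i\xi x}P^\perp e^{i\xi x})\le ZV$. For $\Lambda\ge1$ put
\[
y(\xi)=\frac{\Lambda^2}{\Lambda^2+|\xi|^2},\qquad
X_\Lambda=\frac1{2V^2}\sum_{\xi\ne0}\frac{y}{|\xi|^2}\,(S_F-ZV)\le0,\qquad
\beta=\frac{6b^2}{(2\pi)^2}.
\]

\begin{lemma}\label{apr}
For a minimizing sequence,
\begin{equation}\label{bds}
m(\mu+\rho)+\fv+|\E W|/V\le C,\qquad \av\cK\le E_F+Ce^2V .
\end{equation}
Moreover, for all $\Lambda\ge1$,
\begin{equation}\label{en}
\Big\|\frac{y^{1/2}}{|\xi|}\Big(\hat\rho-\frac{\hat\sigma\hat\mu}y\Big)\Big\|^2+2\fv
\le\frac1{V^2}\sum_{\xi\ne0}\frac{yS_F}{|\xi|^2}+\beta+C(e+\Lambda^{-2}).
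\end{equation}
\end{lemma}

\begin{proof}
In the electron repulsion write $|\xi|^{-2}=y|\xi|^{-2}+(\Lambda^2+|\xi|^2)^{-1}$.
With its zero mode restored, the last term is a positive Yukawa potential, which we drop.
Complete the square, using $1/y-1=|\xi|^2/\Lambda^2$ and $\|\hat\sigma\hat\mu\|^2\le C(1+\fv)$.
For any stationary law of the positions we obtain
\begin{equation}\label{low}
\frac{\E W}V\ge\frac12\Big\|\frac{y^{1/2}}{|\xi|}\Big(\hat\rho-\frac{\hat\sigma\hat\mu}y\Big)\Big\|^2
-\frac Z{2V}\sum_{\xi\ne0}\frac y{|\xi|^2}+\fv-\frac{C(1+\fv)}{\Lambda^2}.
\end{equation}
For a fixed large $\Lambda$ this gives
\begin{equation}\label{super}
\E W/V\ge c\,[m(\mu+\rho)+\fv]-C .
\end{equation}

As a trial state take the Slater determinant of $P$, and put one ion at each site of $\Z^3$ in
translates of one wave function supported in a ball of radius $\sqrt e/4$. The ions have
kinetic energy at most $CV/(Me)\le Ce^3V$. The ion--electron term and the $v$-term vanish.
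The displacements of the ions are independent, so
$\E|\hat\mu(\xi)|^2\le V^21_{\Gamma^*}(\xi)+eV|\xi|^2$. By \eqref{Jel} and \eqref{sigma} the
ion--ion term of $W$ is at most $(\beta/2+Ce)V$. The electron term equals
$(2V)^{-1}\sum|\xi|^{-2}(S_F-ZV)\le VX_\Lambda$. Thus
\[
F_N\le E_F+e^2V(X_\Lambda+\beta/2+Ce).
\]
Now \eqref{min}, \eqref{ent} and \eqref{super} give $\av\cK\le CV$, and then $TS\le Ce^3V$.
Therefore
\[
\av\cK+e^2\E W\le E_F+e^2V(X_\Lambda+\beta/2+Ce).
\]
Since $\av\cK\ge E_F$, the claims follow from \eqref{super} and \eqref{low}.
\end{proof}

In particular, $\fs_N$ and $|\ft_N|$ have mass at most $C$ in every unit ball. Below, $\fs$ and
$\ft$ denote their vague limits along a common subsequence.

\section{Small-charge asymptotics of the electrons}

Condition on the positions $q$ of the ions. Let $\av\cdot_q$ be the resulting state of the
electrons, with one-particle density matrix $\gamma_q$ and density $\rho_q$. Put
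\[
n_q=\Tr P^\perp\gamma_q=\Tr P(1-\gamma_q),\qquad
\Var_q(\xi)=\av{|\hat\rho(\xi)-\hat\rho_q(\xi)|^2}_q .
\]
Let $\epsilon_F$ be the Fermi level. The kinetic energy of the electrons exceeds $E_F$ by
$\sum_k\big||k|^2/2-\epsilon_F\big|\,|(\gamma_q-P)_{kk}|$, and at most $CeV$ plane waves have
$\big||k|^2/2-\epsilon_F\big|\le e$. Hence \eqref{bds} gives $\E n_q\le CeV$.

The two diagonal blocks of $\gamma_q-P$ have trace norm $n_q$. The density of each
off-diagonal block is bounded pointwise by $(Z\rho_{P^\perp\gamma_qP^\perp})^{1/2}$. Therefore
\begin{equation}\label{L1}
\E\int_\T|\rho_q-Z|\le Ce^{1/2}V .
\end{equation}

\begin{lemma}\label{var}
There are numbers $d_q(\xi)\ge0$ with $\sum_{\xi\ne0}d_q(\xi)^2\le CVn_q$ such that
\[
S_F(\xi)-\Var_q(\xi)\le2n_q+2(ZV)^{1/2}d_q(\xi),\qquad\xi\ne0 .
\]
\end{lemma}

\begin{proof}
Put $|A|_q=\av{A^*A}_q^{1/2}$. Write $\hat\rho(\xi)=D+D'$, where $D$ and $D'$ are the second
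quantizations of $P^\perp e^{i\xi x}$ and $Pe^{i\xi x}$. For every complex number $z$,
\[
|D-z|_q^2\ge\av{[D^*,D]}_q=\Tr\gamma_q(e^{-i\xi x}P^\perp e^{i\xi x}-P^\perp)\ge S_F(\xi)-2n_q .
\]
The triangle inequality gives the claimed bound with $d_q(\xi)=|D'|_q$.

Let $a_x$ and $a_x^\perp$ be the annihilation operators of $P\delta_x$ and $P^\perp\delta_x$;
sums over spin are understood. The anticommutator $\{a_x,a_x^*\}$ is a constant not exceeding
$Z$. So, for $\xi\ne0$,
\[
D'=\int_\T e^{i\xi x}(a_x^*a_x^\perp-a_xa_x^*)\,dx .
\]
By Parseval's identity,
$\sum d_q(\xi)^2\le CV\int(|a_x^\perp|_q^2+|a_x^*|_q^2)\,dx=2CVn_q$.
\end{proof}

\begin{proposition}
For every $A\ge1$,
\begin{equation}\label{sharp}
\big\|1_{|\xi|\le A}\,|\xi|^{-1}(\hat\rho_q-\hat\sigma\hat\mu)\big\|^2+2\fv\le\beta+C_Ab^3 .
\end{equation}
\end{proposition}

\begin{proof}
Take $\Lambda=e^{-1/3}$ in \eqref{en}. We have
$\E|\hat\rho-\hat\sigma\hat\mu/y|^2=\E|\hat\rho_q-\hat\sigma\hat\mu/y|^2+\E\Var_q$.
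Use $S_F\le ZV$ for $|\xi|\le e^{1/3}$, and Lemma \ref{var} with the Cauchy--Schwarz inequality
for the other $\xi$. This gives
\[
\frac1{V^2}\sum_{\xi\ne0}\frac y{|\xi|^2}\,\E(S_F-\Var_q)
\le C\big(e^{1/3}+\Lambda e+(e\cdot e^{-1/3})^{1/2}\big)\le Ce^{1/3}\le Cb^3 .
\]
Finally restrict the remaining nonnegative sum to $|\xi|\le A$. There, replacing $y$ by $1$
costs $C_A\Lambda^{-2}$.
\end{proof}

\section{Local order}

For $0<\kappa\le1/2$ fix a smooth radial function $0\le\zeta\le1$, supported in
$|\theta|\le\kappa$, with $\zeta(0)=1$. For $g\in\cB$ define the measures
\[
d\fs^g(\theta)=\zeta^2(\theta)\,d\fs(g+\theta),\qquad
d\ft^g(\theta)=\zeta^2(\theta)\,d\ft(g+\theta).
\]

\begin{proposition}\label{local}
There is $b_1(\kappa)>0$ such that for $b\le b_1(\kappa)$ and $g\in\cB$,
\begin{equation}\label{loc}
1-\kappa\le\fs^g(\R^3)\le C,\qquad\int(1-\hat p_R)\,d\fs^g\le C\kappa,\qquad
|\ft^g|(\R^3)\le Cb\sqrt\kappa .
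\end{equation}
\end{proposition}

\begin{proof}
i) Let $\phi$ be real, smooth and supported in $|\xi|\le A$. The inverse Fourier transform of
$\phi^2\hat\sigma$ has $*$-norm at most $C_\phi$, so its convolution with $\mu_1$ is bounded.
By \eqref{L1}, the scalar product of $\phi\hat\rho_q$ and $\phi\hat\sigma\hat\mu_1$ is at most
$C_\phi e^{1/2}$ in modulus. By \eqref{crowd} and \eqref{sharp}, $m(\mu_2)\le Cb^2$. Hence
\begin{equation}\label{dec}
\big(\|\phi\hat\rho_q\|^2+\|\phi\hat\sigma\hat\mu\|^2\big)^{1/2}
\le\|\phi(\hat\rho_q-\hat\sigma\hat\mu)\|+C_A\,b\sup|\phi\hat\sigma|+C_\phi b^2 .
\end{equation}
Together with \eqref{sharp} and $|\hat\sigma-\hat\sigma_0|\le3b$, this gives
\begin{equation}\label{first}
\int\phi^2\hat\sigma_0^2\,d(\fs_N-\delta_0)=\|\phi\hat\sigma_0\hat\mu\|^2\le C_\phi b^2 .
\end{equation}

ii) Let $b\to0$, while the other parameters and the minimizing sequence vary arbitrarily.
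By \eqref{first} and \eqref{Wie}, each vague limit of the measures $\fs$ has the form
$\sum_{g\in\Gamma^*}c_g\delta_g$ with $c_0=1$. By \eqref{Cs}, the corresponding limit of $\cC_1$
is a positive $\Z^3$-periodic measure of mass one per cell. It dominates $\delta_0$, so it
equals $\sum_{n\in\Z^3}\delta_n$. Thus all $c_g=1$, which proves the first claim.

iii) Take $\phi=\sum_{g\in\cB}\zeta(\cdot-g)$ in \eqref{dec}. On its support
$|\xi|\le2\pi+\kappa$ and $|\hat\sigma|\le C(\kappa+b)$. By \eqref{sharp}, the right-hand side
is at most $\sqrt6\,b(1+C\kappa)$ for small $b$. On the same support, near $g$, we have
$\hat\sigma(g+\theta)\ge b\,(2-\hat p_R(\theta))$, and $\hat p_R\le1$. Therefore
\[
b^{-2}\limsup_N\|\phi\hat\rho_q\|^2+\sum_{g\in\cB}\int[1+2(1-\hat p_R)]\,d\fs^g\le6+C\kappa .
\]
Subtracting the first claim, we obtain the second one and
$\limsup\|\phi\hat\rho_q\|^2\le Cb^2\kappa$. The third follows from
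$\int\phi^2\,d|\ft_N|\le\|\phi\hat\mu\|\,\|\phi\hat\rho_q\|$.
\end{proof}

\section{Splitting of the energy}

Fix a smooth radial probability density $\eta$ supported in $|x|<1/2$, and put
\[
\varrho=\eta*(Z\mu-\rho),\qquad E=-\nabla G*\varrho,\qquad
U=\sum_{k<l}u(x_k-x_l)+\sum_{i<j}v(q_i-q_j),
\]
where $u=(\delta_0-\eta*\eta)*(4\pi|x|)^{-1}$. Then $\dv E=\varrho$. By Newton's theorem $u\ge0$,
and $u(x)=0$ for $|x|\ge1$. Define the kernels
\[
\hat K_1=(\hat\sigma^2-Z^2\hat\eta^2)/|\xi|^2,\qquad
\hat K_2=(Z\hat\eta^2-\hat\sigma)/|\xi|^2,
\]
and write $K^L=\sum_{n\in\Z^3}K(\cdot+Ln)$. Comparing Fourier coefficients, we find
\begin{equation}\label{split}
W=\frac12\int_\T|E|^2+U+\frac12\iint_{\T^2}K_1^N\,d\mu\,d\mu
+\iint_{\T^2}K_2^N\,d\mu\,d\rho+c_NV .
\end{equation}
Here and below kernels are evaluated at the difference of the two variables. The constant
$c_N$ collects the zero modes of $K_1,K_2,u$ and the self-energy $-\frac Z2(\eta*\eta*G)(0)$.
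It has a limit $c_\infty$ as $N\to\infty$.

The following lemma is proved in Appendix A.

\begin{lemma}\label{ker}
For $a=1,2$ we have $K_a=K_a^0+\sum_{g\in\cB}e^{-igz}k_a(z)$, where
\[
k_1=\frac{b^2}{4\pi^2}(p_R*p_R-4p_R),\qquad k_2=\frac b{4\pi^2}\,p_R,
\]
and $\|\av zK_a^0\|_*+\|k_a\|_*+\|\av z\nabla k_a\|_*\le C$.
\end{lemma}

By this lemma, \eqref{amal}, \eqref{bds} and \eqref{split}, a minimizing sequence satisfies
\begin{equation}\label{field}
\E|E(x)|^2+\E U/V\le C .
\end{equation}

For $L\in\N$ put
\[
\tau_L(z)=\prod_{j=1}^3(1-|z_j|/L)_+,\qquad \cD_LK=\tau_LK^L-K,
\]
\begin{equation}\label{Delta}
\Delta_L(\omega)=\frac12\int\cD_LK_1\,d\cC_1+\int\cD_LK_2\,d\cC_2 .
\end{equation}
Two points at a given difference $z$ both lie in a cube of side $L$ for a volume
$L^3\tau_L(z)$ of positions. Hence $\Delta_L$ is the mean change, per volume, of the two kernel
terms of \eqref{split} when the configuration in one such cube is repeated periodically.

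\section{The periodization inequality}

\begin{proposition}\label{per}
For every minimizing sequence and every integer $L\ge C_*$,
\[
\liminf_{N\to\infty}\Delta_L(\omega_N)\ge-C_*L^{-1/3}.
\]
\end{proposition}

We build trial states on much larger tori from independent copies of a cube of
$\omega=\omega_N$. Two things must be arranged. Each copy must be screened, and neighbouring
copies must have nearly the same density waves at the frequencies $g\in\cB$. Both are achieved
by an approximate measurement. The entropy inequalities used below can be found in \cite{We}.

\subsection{Localization and measurement}
Place $\lfloor N/L\rfloor^3$ disjoint translates $B$ of $Q=(0,L)^3$ in $\T$. For $x\in B$, let
$d(x)$ be the distance to $\partial B$. Choose smooth functions with bounded gradients such
that $\varphi_0^2+\sum_B\varphi_B^2=1$, where $\varphi_B$ is supported in $\{x\in B:d>4\}$ and
equals $1$ for $d\ge5$. The isometry $f\mapsto(\varphi_0f,(\varphi_Bf)_B)$ lifts to the Fock
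spaces of both species. It gives a particle at $x$ the label $B$ with probability
$\varphi_B^2(x)$, and the label $0$ with probability $\varphi_0^2(x)$. It preserves the entropy
and the law of the positions. By the IMS formula it adds at most $CV/L$ to the kinetic energy.

Let $\varrho_B$ be the part of $\varrho$ due to the particles labelled $B$. Let $0\le w\le1$ be
smooth, with bounded gradient, supported in $\{x\in B:d>6\}$ and equal to $1$ for $d\ge7$. Then
\begin{equation}\label{r}
\varrho_B=\dv(wE)+r_B,\qquad r_B=\varrho_B-w\varrho-\nabla w\cdot E .
\end{equation}
The charge $r_B$ is supported in the layer $\{d<8\}$. By \eqref{bds} and \eqref{field},
$\E\|r_B\|^2_{L^2}\le CL^2$.

Let $\Pi_1,\Pi_2,\dots$ be the $O(L^2)$ unit cubes which fill the shell $\{1\le d\le2\}$.
Number them slice by slice, so that consecutive cubes are at bounded distance. Partition the
layer into sets $D_j$ lying at bounded distance from $\Pi_j$. Also take a smooth partition of
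unity $(\psi_i)$ on $B$ at the scale $L^{1/2}$, with bounded overlap and $O(L^{3/2})$ elements.
For each $B$ we measure:
\begin{itemize}
\item[(a)] the numbers of ions and of electrons labelled $B$, exactly;
\item[(b)] the charges $t_j=\int_{D_j}r_B$, with precision $L^{-1/3}$;
\item[(c)] the real and imaginary parts of $Y_{i,g}=\sum\psi_i(q)e^{-igq}$, $g\in\cB$, with
precision $L^{1/2}$. The sum runs over the ions labelled $B$.
\end{itemize}
To measure a function $Y$ with precision $\varepsilon$ means to apply the multiplication
operators $\vartheta(Y/\varepsilon-n)$, $n\in\Z$, where $\vartheta\in C_0^\infty(-1,1)$ is fixed
and $\sum_n\vartheta^2(t-n)=1$. Given the outcome $n$, we know that
$|Y-\varepsilon n|\le\varepsilon$. Summed over the outcomes, the operation preserves the law of
positions and labels. It is unital, so it does not decrease the entropy. By the IMS formula it
adds at most $C\varepsilon^{-2}\E|\nabla Y|^2$ to the kinetic energy.

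The measurement (a) costs nothing. Each $t_j$ is a sum of one-particle functions whose
gradients are bounded in $L^2(\T)$. Indeed, the only nonlocal one is a multiple of
$\eta*G*\dv(1_{D_j}\nabla w)$. Since the mean densities are $1$ and $Z$, we get
$\E|\nabla t_j|^2\le C$. So (b) costs $CL^{8/3}$ per cube. Similarly, (c) costs $CL^2$ per cube.
There are $O(L^2)$ integer outcomes per cube, each of mean modulus $O(L^3)$. Hence their joint
Shannon entropy is $O(L^2\log L)$.

A {\it type} $\alpha$ is a cube $B$ together with its outcomes. Let $P_\alpha$ be the
probability of these outcomes divided by the number of cubes, so that $\sum P_\alpha=1$.
Let $\omega_\alpha$ be the reduced state of the particles labelled $B$, given the outcomes,
translated to $Q$.

Apply subadditivity of entropy to the labels. For each cube, bound the entropy of the mixture
by the mean entropy plus the Shannon entropy. The particles labelled $0$ occupy a volume
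$O(V/L+LN^2)$, so by \eqref{ent} they have $\av\cK-TS\ge-C_*(V/L+LN^2)$. Altogether, as
$N\to\infty$,
\begin{equation}\label{kin}
L^{-3}\sum_\alpha P_\alpha\big[\av\cK_{\omega_\alpha}-TS(\omega_\alpha)\big]
\le V^{-1}\big[\av\cK_\omega-TS(\omega)\big]+C_*L^{-1/3}+o(1).
\end{equation}

\subsection{Screening}
By \eqref{r}, $\sum t_j=\int\varrho_B$. This is an integer determined by the type. Adding one
constant to the measured values of all $t_j$, we obtain numbers $t'_j$ which depend only on
$\alpha$ and satisfy
\[
\sum_jt'_j=\sum_jt_j,\qquad|t_j-t'_j|\le2L^{-1/3}.
\]
Put $l_j=\lfloor t'_1+\dots+t'_j\rfloor-\lfloor t'_1+\dots+t'_{j-1}\rfloor$. Then
$\sum l_j=\sum t_j$, the partial sums of $t'_j-l_j$ lie in $[0,1)$, and $\E l_j^2\le C$.

We insert the charge $-l_j$ into $\Pi_j$. If $l_j\ge0$, we add $l_j$ electrons. If $l_j<0$, we
add $|l_j|$ ions and $(Z-1)|l_j|$ electrons. Each species is put into a Slater determinant of
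the lowest Dirichlet eigenfunctions of $\Pi_j$, or into the lowest one for bosons. Their
densities are bounded by $C|l_j|$. So the new particles add at most $C\sum l_j^2$ to
$\av\cK$ and to $\E U$; they are too far from the old ones to interact with them through $U$.

Denote the resulting state by $\Omega_\alpha$, its expectation by $\E_\alpha$, and its
configuration by $\mu',\rho',\varrho'$. It has the same entropy as $\omega_\alpha$. It contains
exactly $n_\alpha$ ions and $Zn_\alpha$ electrons, and
\begin{equation}\label{num}
\sum P_\alpha n_\alpha=L^3+O(L^2),\qquad
L^{-3}\sum P_\alpha\E_\alpha U\le\E U/V+C/L .
\end{equation}
Under the law $\sum P_\alpha\E_\alpha$, the number of particles in any unit cube has second
moment at most $C$.

Define the Neumann energy
$\cE(\varrho')=\sup\{(\int\varrho'f)^2:\int_Q|\nabla f|^2\le1\}$.

\begin{lemma}\label{neu}
$L^{-3}\sum P_\alpha\E_\alpha\,\cE(\varrho')\le\E|E(0)|^2+CL^{-1/3}$.
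\end{lemma}

\begin{proof}
The original positions, the labels, the outcomes and the added particles can be realized on one
probability space. Identify $B$ with $Q$. Let $\int_Q|\nabla f|^2\le1$, and let $f_j$ be the
mean of $f$ over $\Pi_j$. Use \eqref{r} and the Poincar\'e inequality in bounded neighbourhoods
of the cubes $\Pi_j$ in $Q$:
\[
\Big|\int\varrho'f\Big|\le\|E\|_{L^2(B)}+C\|r_B\|_{L^2}+C\Big(\sum l_j^2\Big)^{1/2}
+\Big|\sum(t_j-l_j)f_j\Big| .
\]
Summation by parts gives $|\sum(t'_j-l_j)f_j|\le\sum|f_{j+1}-f_j|\le CL$. Let $\bar f$ be the
mean of $f$ over $Q$. The trace inequality gives $\sum|f_j-\bar f|^2\le CL$, and so
\[
\Big|\sum(t_j-t'_j)f_j\Big|=\Big|\sum(t_j-t'_j)(f_j-\bar f)\Big|
\le CL^{-1/3}\cdot L\cdot L^{1/2}=CL^{7/6}.
\]
Thus the root mean square of $\cE^{1/2}$ is at most $(L^3\E|E(0)|^2)^{1/2}+CL^{7/6}$.
It remains to square this and use \eqref{field}.
\end{proof}

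\subsection{Interaction of the copies}
Let $K^\times=K^L-K$, $\bar\mu=\E_\alpha\mu'$ and $\bar\rho=\E_\alpha\rho'$. In an infinite
array of independent copies of $\Omega_\alpha$, the kernel terms of \eqref{split} contribute,
per cube,
\[
I_\alpha=\E_\alpha\Big[\frac12\iint K_1\,d\mu'd\mu'+\iint K_2\,d\mu'd\rho'\Big]
+\frac12\iint K_1^\times\,d\bar\mu\,d\bar\mu+\iint K_2^\times\,d\bar\mu\,d\bar\rho .
\]

\begin{lemma}\label{int}
$L^{-3}\sum P_\alpha I_\alpha=\frac12\int K_1\,d\cC_1+\int K_2\,d\cC_2+\Delta_L(\omega)
+O(L^{-1/2}\log L)$.
\end{lemma}

\begin{proof}
All errors are estimated by summing suprema of kernels over pairs of unit cubes and using
the second moment bound.

First we replace $\bar\mu,\bar\rho$ by $\mu',\rho'$ under the expectation. The errors have the form
\[
\sum P_\alpha\E_\alpha\iint K_a^\times(x-y)\,d(\mu'-\bar\mu)(x)\,d\nu(y),\qquad
\nu=\mu'\ \text{or}\ \rho' .
\]
The part $K_a^0$ contributes $O(L^2)$, because $\|\av zK^0_a\|_*\le C$. The added ions in
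$\mu'-\bar\mu$ also contribute $O(L^2)$. Since $L$ is an integer, the remaining kernels are
$e^{-ig(x-y)}k_a^\times(x-y)$.

Choose $x_i\in Q\cap\operatorname{supp}\psi_i$, and replace $k_a^\times(x-y)$ by
$\sum_i\psi_i(x)k_a^\times(x_i-y)$. Summing $k_a^\times$ over the unit cubes of $Q$ amounts to
summing $k_a$ over the unit cubes outside $Q$. Hence, by Lemma \ref{ker}, the error for $x$ in
a given unit cube is at most $C\min(1,L^{1/2}/d)$, where $d$ is taken at the centre of this cube.
The sum over the unit cubes is $O(L^{5/2}\log L)$.

What is left is a sum of terms
\[
(Y_{i,g}-\E_\alpha Y_{i,g})\int e^{igy}k_a^\times(x_i-y)\,d\nu(y).
\]
By the measurement (c), the first factor is at most $CL^{1/2}$. The second has mean modulus
at most $C$. There are $O(L^{3/2})$ terms, so they contribute $O(L^2)$.

After this replacement, $\sum P_\alpha I_\alpha$ becomes the mean of
$\frac12\iint K_1^L\,d\mu'd\mu'+\iint K_2^L\,d\mu'd\rho'$. The measures $\mu',\rho'$ differ from
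the restrictions of $\mu,\rho$ to $B$ only where $d\le5$. Passing to these restrictions costs
$O(L^2)$. The mean then equals
$L^3[\frac12\int\tau_LK_1^L\,d\cC_1+\int\tau_LK_2^L\,d\cC_2]$, and \eqref{Delta} gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{per}}
Keep $N$ and $L$ fixed, and put
\[
\Phi_\alpha=\av\cK_{\Omega_\alpha}-TS(\Omega_\alpha)
+e^2\big[\tfrac12\E_\alpha\cE(\varrho')+\E_\alpha U+I_\alpha\big].
\]
The estimates above and \eqref{ent} give $\sum P_\alpha|\Phi_\alpha|\le C_*L^3$. Select finitely
many types so that the others satisfy $\sum P_\alpha(L^3+n_\alpha+|\Phi_\alpha|)\le1$.

Take a torus of any large integer side $N'$, and place $\lfloor N'/L\rfloor^3$ cubes of a grid
of step $L$ in it. For each selected type, fill a slab containing the fraction
$(1-C_0/L)P_\alpha+o(1)$ of the cubes with independent copies of $\Omega_\alpha$. The product
is symmetrized or antisymmetrized according to the statistics.

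The fraction of empty cubes is $C_0/L+O(L^{-3})+o(1)$. By \eqref{num}, the fraction of missing
ions is $C_0/L+O(1/L)+o(1)$, where the $O(1/L)$ term does not depend on $C_0$. Fix $C_0$ large.
Then we can reach exactly $N'^3$ ions and $ZN'^3$ electrons by putting at most three ions,
each with $Z$ electrons, into the unit cells with $d\ge1$ of the empty cubes. We use the same
Dirichlet states as before. These cells are neutral, so each such cube has kinetic, Neumann
and $U$-energy at most $CL^3$.

The kinetic energy, the entropy and $U$ are additive over the cubes. Every cube is neutral
and contains its smeared charge. Hence
\[
\int|E|^2=\sup_f\int(2\varrho f-|\nabla f|^2)\le\sum_{\text{cubes}}\cE(\varrho').
\]
The kernels $K_a$ have finite $*$-norms and there are finitely many slabs. So, as $N'\to\infty$,
the kernel terms contribute $I_\alpha$ per cube of type $\alpha$ and $O(L^3)$ per remaining
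cube, up to $o(N'^3)$. By \eqref{split},
\[
\limsup_{N'\to\infty}\frac{F_{N'}}{N'^3}\le e^2c_\infty+L^{-3}\sum P_\alpha\Phi_\alpha+\frac{C_*}L .
\]
Insert \eqref{kin}, \eqref{num}, Lemmas \ref{neu} and \ref{int}, and use \eqref{split} for
$\omega_N$. As $N\to\infty$, we obtain
\[
\limsup_{N'\to\infty}\frac{F_{N'}}{N'^3}\le\frac{F(\omega_N)}{N^3}+e^2\Delta_L(\omega_N)
+C_*L^{-1/3}+o(1).
\]
The proposition follows from \eqref{min}.\qed

\section{Bragg peaks}

\subsection{The inequality in the Fourier representation}
We have $\sum_n\tau_L(z-Ln)=1$, $1-\tau_L(z)\le C|z|/L$ and $|\nabla\tau_L|\le C/L$. Therefore
\[
\|\cD_LK\|_*\le\frac CL\|\av zK\|_*,\qquad
\|\nabla\cD_LK\|_*\le\frac CL\big(\|K\|_*+\|\av z\nabla K\|_*\big).
\]
By the first bound and \eqref{amal}, the kernels $K_a^0$ contribute $O(1/L)$ to $\Delta_L$.
The operator $\cD_L$ commutes with multiplication by $e^{-igz}$. If $\hat h=\zeta^2$, then
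$\|h*f-f\|_*\le C_\zeta\|\nabla f\|_*$. So, by the second bound, we may convolve $\cD_Lk_a$ with
$h$ at the cost $C_\zeta/L$. After this, \eqref{Cs} involves only continuous functions of
compact support, and we can let $N\to\infty$. Proposition \ref{per} becomes
\begin{equation}\label{Four}
\sum_{g\in\cB}\Big[\frac12\int\widehat{\cD_Lk_1}\,d\fs^g+\int\widehat{\cD_Lk_2}\,d\ft^g\Big]
\ge-C_*L^{-1/3}.
\end{equation}

For an even kernel $k$ we have $\widehat{\cD_Lk}(\theta)=\int k(z)\Psi(L\theta,z/L)\,dz$, where
\[
\Psi(t,z)=\sum_{n\in\Z^3}\tau_1(z-n)\cos(t\cdot(z-n))-\cos(t\cdot z),\qquad
|\Psi(t,z)|\le C\min(1,|z|).
\]
Put
\begin{equation}\label{J}
J(t)=\int|z|^{-3-s}\,\Psi(t,z)\,dz .
\end{equation}
The asymptotics \eqref{tail} of Appendix A give, uniformly in $\theta$,
\[
\frac12\widehat{\cD_Lk_1}(\theta)=-\frac{c_sb^2}{4\pi^2}\Big(\frac RL\Big)^s
\Big[J(L\theta)+O\Big(\frac{R^s}{L^s}\Big)\Big],\qquad
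\widehat{\cD_Lk_2}(\theta)=\frac{c_sb}{4\pi^2}\Big(\frac RL\Big)^s
\Big[J(L\theta)+O\Big(\frac{R^s}{L^s}\Big)\Big].
\]
For $b\le b_1(\kappa)$ the measures $\fs^g$ and $b^{-1}|\ft^g|$ have mass at most $C$. Hence
\eqref{Four} implies
\begin{equation}\label{scale}
\sum_{g\in\cB}\int J(L\theta)\,d(\fs^g-b^{-1}\ft^g)(\theta)\le C(R/L)^s+C_*L^{s-1/3}.
\end{equation}

\subsection{Summation over the scales}
We do not claim that $J$ is positive. What we use is the positivity of its sum over the
scales, proved in Appendix B.

\begin{lemma}\label{mel}
For $L_0\in\N$ and $|\theta|\le1$ put $J_{L_0}(\theta)=\sum_{L\ge L_0}J(L\theta)/L$. Then
$\sum_{L\ge1}|J(L\theta)|/L\le C$ and $J_{L_0}(0)=0$. Moreover, there are $c,c_1>0$, depending
only on $s$, such that
\[
J_{L_0}(\theta)\ge c,\qquad0<|\theta|\le c_1/L_0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $\lambda\ge1$ and $L_0=\lceil\lambda R\rceil$, with $R$ so large that Proposition \ref{per}
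applies. Divide \eqref{scale} by $L$ and sum over $L\ge L_0$. The right-hand side is summable
because $0<s<1/3$. Lemma \ref{mel} gives
\[
c\sum_g\fs^g\Big(0<|\theta|\le\frac{c_1}{L_0}\Big)
\le C\sum_g\Big[\fs^g\Big(|\theta|>\frac{c_1}{L_0}\Big)+\frac{|\ft^g|(\R^3)}b\Big]
+C\lambda^{-s}+C_*R^{s-1/3}.
\]
For $|\theta|>c_1/L_0$ we have $|R\theta|\ge c_1/(2\lambda)$, and so
$1-\hat p_R(\theta)\ge c_\lambda>0$. Now \eqref{loc} yields
\[
\fs(\{g\})=\fs^g(\{0\})\ge1-C\lambda^{-s}-C_\lambda\sqrt\kappa-C_*R^{s-1/3}.
\]
Choose first $\lambda$ and then $\kappa$ so that the first two errors are at most $\delta/3$.
Put $b_0=b_1(\kappa)$. Given $b,e,M$, choose $R_0$ so that the last error is at most $\delta/3$.
\end{proof}

\section{Positional order and stability}

\begin{proof}[Proof of Theorem \ref{main} ii)]
We may assume that $v\ge v(0)/2$ for $|x|\le2\delta$. Apply i) with some $\delta'$ in place of
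$\delta$. Cutting a cube into smaller ones shows that $\Theta_{k\ell}\le\Theta_\ell$ for
$k\in\N$. So it suffices to consider large $\ell$. Put
\[
A_g=\ell^{-3}\int_{[0,\ell)^3}e^{igx}\,d\mu(x),\qquad
f_\ell(\xi)=\ell^{-6}\,\big|\hat1_{[0,\ell)^3}(\xi)\big|^2 .
\]
Then $\E A_0=1$, $|A_g|\le A_0$ and $\E|A_g|^2=\int f_\ell(\xi-g)\,d\fs_N$. By i),
$\liminf\E|A_g|^2\ge1-\delta'$ for $g\in\cB$.

For $|\xi|\ge1$ we have $f_\ell(\xi)\le C\ell^{-2}\prod_j\av{\xi_j}^{-2}$. Together with
\eqref{first}, this gives $\E(A_0-1)^2\le C(b^2+\ell^{-2})$. Since
$|A_g|^2\le|A_g|+A_0|A_0-1|$, we obtain for large $N$
\[
\E(A_0-|A_g|)\le\delta'':=2\delta'+C(b+\ell^{-1}).
\]
Let $g_1,g_2,g_3\in\cB$ point along the positive axes, and put $a_j=(2\pi)^{-1}\arg A_{g_j}$. Then
\[
\E\,\ell^{-3}\int_{[0,\ell)^3}\sum_j\big[1-\cos2\pi(x_j-a_j)\big]\,d\mu(x)\le3\delta'' .
\]
Hence on average at most $C\delta''\delta^{-2}\ell^3$ ions of the cube are farther than
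$\delta$ from $a+\Z^3$. The mean number of pairs of ions in the cube at distance at most
$2\delta$ is bounded by $C\fv\ell^3\le Cb^2\ell^3$. On average $O(\ell^2)$ ions lie near the
boundary. Therefore
\[
\Theta_\ell(\omega_N)\ge1-C\delta''\delta^{-2}-Cb^2-C/\ell .
\]
This exceeds $1-\delta$ if $\delta'$ and $b_0$ are small and $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Otherwise there are a minimizing sequence $\omega_N$ and times $t_N$ such that the states
$e^{-it_NH}\omega_Ne^{it_NH}$ have $\Theta_\ell<1-2\delta$. The evolution conserves the energy
and the entropy. So these states also form a minimizing sequence, which contradicts
Theorem \ref{main} ii).
\end{proof}

\appendix
\section{The kernels}

We claim that $|\nabla^jp|+|\nabla^j(p*p)|\le C\av z^{-3-s-j}$ for $j=0,1$, and that for all
$z\ne0$
\begin{equation}\label{tail}
p(z)=c_s|z|^{-3-s}+O(|z|^{-3-2s}),\qquad (p*p)(z)=2c_s|z|^{-3-s}+O(|z|^{-3-2s}).
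\end{equation}
Only the statements on $p*p$ for $|z|\ge1$ need proof. Write
$(p*p)(z)=2\int_{|y|<|z-y|}p(y)p(z-y)\,dy$. In this region
$|p(z-y)-p(z)|\le Cp(z)\min(1,|y|/|z|)$, and the complement has $p$-mass $O(|z|^{-s})$.
This gives \eqref{tail}. For the gradient, split $\int p(y)\nabla p(z-y)\,dy$ along the same
plane, and integrate by parts in the half-space $|y|>|z-y|$. The derivative then always falls
on a factor whose argument has length at least $|z|/2$. The boundary term is $O(|z|^{-4-2s})$.

\begin{proof}[Proof of Lemma \ref{ker}]
By scaling, $k=p_R$ and $k=p_R*p_R$ satisfy $\|k\|_*+\|\av z\nabla k\|_*\le C$ for $R\ge1$.
Consequently, for every Schwartz function $h$,
\begin{equation}\label{freeze}
\|\av z\,(h*k-\hat h(0)k)\|_*\le C_h .
\end{equation}
Put $\hat\sigma_1=\hat\sigma_0+2b\sum_g\chi(\cdot-g)$. With $\sigma_1$ in place of $\sigma$, the
kernels $K_a$ are Coulomb potentials of neutral Schwartz densities with cubic symmetry. Their
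multipoles of orders $0,1,2,3$ vanish, so they are $O(\av z^{-5})$.

The remaining parts of $\hat K_1$ and $\hat K_2$ are supported near the points $g\in\cB$.
With $\xi=g+\theta$ they equal, respectively,
\[
|\xi|^{-2}\big[-2b\hat\sigma_1(\xi)\chi(\theta)\hat p_R(\theta)+b^2\chi^2(\theta)\hat p_R^2(\theta)\big],
\qquad b|\xi|^{-2}\chi(\theta)\hat p_R(\theta).
\]
Freeze the smooth coefficients at $\theta=0$, where $\hat\sigma_1(g)=2b$ and $|g|^2=4\pi^2$.
This gives $\hat k_1$ and $\hat k_2$. By \eqref{freeze}, the errors can be included in $K_a^0$.
\end{proof}

\section{Positivity of the sum over the scales}

Here we prove Lemma \ref{mel}. The weights $\tau_1(z-n)$ form a probability distribution on
$n\in\Z^3$. Under it the coordinates of $z-n$ are independent and centred, with variances
$\{z_j\}(1-\{z_j\})\le\min(1/4,|z_j|)$.

\medskip\noindent
i) It follows that $|\Psi(t,z)|\le\min(2,|t|^2|z|^2)+|t|^2\min(1,|z|)$. Hence
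$|J(t)|\le C|t|^s$ for $|t|\le1$.

Next, $J=\hat f$ with $f=\cD_1(|z|^{-3-s})$. Near each point $n\in\{-1,0,1\}^3$ we have
$|\nabla^jf|\le C|z-n|^{-2-s-j}$, $j=0,1$. Away from these points $f$ is Lipschitz, with
$|\nabla^jf|\le C\av z^{-3-s-j}$. So $f\in L^1$, and $\|f(\cdot+h)-f\|_{L^1}\le C|h|^{1-s}$.
Taking $h=\pi t/|t|^2$, we conclude that $J$ is continuous and
\begin{equation}\label{Jb}
|J(t)|\le C\min(|t|^s,|t|^{s-1}).
\end{equation}
This gives the first two claims of the lemma.

\medskip\noindent
ii) Let $u$ be a unit vector. The integrals $\int_\varepsilon^{1/\varepsilon}(\cos rx-\cos r)\,dr/r$
converge to $-\log|x|$ and are bounded by $2\big|\log|x|\big|$. Since $\int f=0$ and
$f\log|u\cdot z|\in L^1$, we get
\[
\int_0^\infty J(ru)\frac{dr}r=\int|z|^{-3-s}\,Y(z)\,dz,\qquad
Y(z)=\sum_n\tau_1(z-n)\log\frac{|u\cdot z|}{|u\cdot(z-n)|}.
\]
The variance of $u\cdot(z-n)$ is at most $1/4$. So Jensen's inequality gives
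$Y(z)\ge\log(2|u\cdot z|)$, which we use for $|z|\ge1/2$.

For $|z|\le1/2$, note that the term $n=0$ vanishes. The other terms have total weight at most
$\sqrt3|z|$ and satisfy $|z-n|\le\sqrt3$. Hence $Y(z)\ge-\sqrt3|z|\log(\sqrt3/|u\cdot z|)$.

The mean of $\log|u\cdot z|$ over the sphere $|z|=r$ equals $\log r-1$. Integrating in $r$,
we obtain
\[
\int_0^\infty J(ru)\frac{dr}r\ge4\pi2^s\Big[\frac1{s^2}-\frac1s
-\frac{\sqrt3}2\Big(\frac{1+\log(2\sqrt3)}{1-s}+\frac1{(1-s)^2}\Big)\Big].
\]
The bracket decreases in $s\in(0,1/3]$. Since $\log(2\sqrt3)<5/4$, its value at $s=1/3$ exceeds
$6-\frac{\sqrt3}2\cdot\frac{45}8>1$. Thus the integral is at least $4\pi$.

\medskip\noindent
iii) For $\theta=|\theta|u$, the sum $\sum_{L\ge1}J(L\theta)/L$ is a Riemann sum of step
$|\theta|$ for this integral. By continuity of $J$ and \eqref{Jb}, it converges as
$|\theta|\to0$, uniformly in $u$. The terms with $L<L_0$ contribute at most $C(L_0|\theta|)^s$.
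Hence $J_{L_0}(\theta)\ge2\pi$ when $L_0|\theta|$ is positive and small enough.\qed

\end{document}
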